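\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\dA}{{\downarrow}\mathbf{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tense}{\mathit{Tense}}
\newcommand{\Prof}{\mathit{Prof}}
\newcommand{\pto}{\nrightarrow}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Functorial Newton series by representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

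\begin{abstract}
A short proof is given of Par\'e's theorem that Newton summation is left
adjoint to taking iterated differences of tense functors between presheaf
categories, with invertible unit. The iterated differences at $0$ are
represented by the monomials, and they preserve colimits. The theorem is then
an instance of the adjunction between realization and nerve. The splitting of
$F(\Phi+\Psi)$ on which this rests also satisfies an exact chain rule, from
which we obtain the lax chain rule for the Jacobian profunctor.
\end{abstract}

\section*{Introduction}

\citet{Par24b} develops a calculus of finite differences for the functors
$\Set^{\bA}\to\Set^{\bB}$ that he calls tense. It culminates in a Newton
summation formula: summing a series is left adjoint to taking iterated
differences at $0$, and the unit of the adjunction is invertible (his
Theorems~5.1 and~5.2). Our purpose is to give a simpler proof of this, for
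arbitrary small $\bA$ and $\bB$ (Theorem~\ref{Thm-Newton}). His other main
result, the lax chain rule, is proved in an independent section
(Theorem~\ref{Thm-Chain}).

The original proof works with equivalence classes in the coend that defines
the sum. It introduces a factorization system, shows that the resulting
``Boolean image'' is constant on each class, and uses this invariant both for
the adjunction and in a zigzag argument for the unit. Separate arguments show
that the sum is tense and that the iterated differences form a profunctor.

All of these steps are replaced here by one observation
(Proposition~\ref{Prop-Rep}): an element of
$\Delta_{A_1}\cdots\Delta_{A_n}[F](0)$ is the same as a tense transformation
into $F$ from the monomial $\Phi\mapsto\Phi A_1\times\dots\times\Phi A_n$.
A Newton series is a colimit of monomials, and the adjunction is the universal
property of that colimit. The unit is invertible because differences preserve
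colimits.

The definitions are Par\'e's, and so are the facts about colimits and higher
differences in Corollaries~\ref{Cor-B} and~\ref{Cor-Colim} and
Propositions~\ref{Prop-Delta} and~\ref{Prop-New}. Each is proved below in a
few lines, so no result of his is assumed. The formal last step is the
adjunction of \citet{Kan58}, together with the usual argument about objects
whose hom functors preserve colimits \citep[\S5.5]{Kel82}. The case of one
variable is in \citet{Par24a}, whose description of the taut morphisms of
polynomials contains that case of Proposition~\ref{Prop-FF}. The same series
had been studied by \citet{SzaZaw12} as semi-analytic functors.

The splitting in Proposition~\ref{Prop-Split} resembles the cross-effects of
\citet{EilMac54}. \citet{EhrWal26} give a parallel characterization of stable
functions on coherence spaces, by monotonicity of differences. The exact chain
rule of Section~\ref{Sec-Jac} is a version for functors of the chain rule for
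change actions \citep{AlvOng19}.

\section{Profunctors}

We first fix notation. The categories $\bA,\bB,\bC,\bK$ are small, as are all
diagrams whose colimits we take. Categories of functors on $\Set^{\bA}$ may be
placed in a larger universe. We write $YA=\bA(A,-)$.

A \emph{profunctor} $P\colon\bA\pto\bB$ is a functor
$\bA^{op}\times\bB\to\Set$, and these form a category $\Prof(\bA,\bB)$.
Composition is $(R\otimes P)(A,C)=\int^B R(B,C)\times P(A,B)$, with the hom
functors as identities. The class of a pair $(z,x)$ is written $z\otimes x$.

We use two standard facts about a functor $P\colon\bK^{op}\to\Set$
\citep[Chapter~3]{Kel82}. The first is the coend form of the Yoneda lemma,
\begin{equation}\label{Eq-CoYoneda}
P(a)\cong\int^{c}P(c)\times\bK(a,c),\qquad p\longmapsto p\otimes 1_a .
\end{equation}
The second is the universal property of a weighted colimit. If $c\mapsto M_c$
is a functor from $\bK$ to a cocomplete category $\T$, then
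\begin{equation}\label{Eq-Weighted}
\T\Bigl(\int^{c}P(c)\cdot M_c\,,\ F\Bigr)\cong\Nat\bigl(P,\ \T(M_{(-)},F)\bigr),
\end{equation}
naturally in $P$ and $F$. Here $P(c)\cdot M_c$ is the sum of $P(c)$ copies of
$M_c$.

\section{Tense functors}

Tenseness is defined by pullbacks. We restate it in terms of sums, which
commute with all colimits.

\subsection{Splitting}

A subobject $U\subseteq\Phi$ in $\Set^{\bA}$ is \emph{complemented} if
$\Phi=U+U'$ for a subobject $U'$, necessarily the pointwise complement.

\begin{definition}
A functor $F\colon\Set^{\bA}\to\Set^{\bB}$ is \emph{tense} if it preserves
complemented subobjects and their pullbacks along arbitrary morphisms. A
natural transformation is \emph{tense} if its naturality square at each
complemented inclusion is a pullback. These are the objects and morphisms of
the category $\Tense(\Set^{\bA},\Set^{\bB})$.
\end{definition}

For $F$ tense and $U\subseteq\Phi$ complemented, we regard $F(U)$ as a
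subobject of $F(\Phi)$.

\begin{proposition}\label{Prop-Split}
A functor $F$ is tense if and only if the functor of two variables
$F(\Phi+\Psi)$ has a subfunctor $\partial F(\Phi,\Psi)$ for which the canonical
map
\[
\theta_F\colon F(\Phi)+\partial F(\Phi,\Psi)\longrightarrow F(\Phi+\Psi)
\]
is invertible. A transformation $t\colon F\to G$ between tense functors is
tense if and only if it carries $\partial F$ into $\partial G$.
\end{proposition}

\begin{proof}
A morphism into a sum splits its domain into the inverse images of the two
summands. So the pullbacks of complemented subobjects are, up to isomorphism,
the squares
\begin{equation}\label{Eq-Square}
\begin{array}{ccc}
\Phi&\hookrightarrow&\Phi+\Psi\\[2pt]
\llap{$\scriptstyle f$}\big\downarrow&&\big\downarrow\rlap{$\scriptstyle f+g$}\\[2pt]
\Phi'&\hookrightarrow&\Phi'+\Psi'.
\end{array}
\end{equation}
To say that $F$ preserves complemented subobjects is to say that each
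$F(\Phi)\to F(\Phi+\Psi)$ is monic and has a complement
$\partial F(\Phi,\Psi)$. Now a commutative square of sets whose rows are
injective is a pullback exactly when its right side carries the complement of
the top row into that of the bottom row. Apply this at each object of $\bB$,
first to the image of \eqref{Eq-Square} under $F$, and then to the naturality
square of $t$ at $\Phi\hookrightarrow\Phi+\Psi$.
\end{proof}

\subsection{Colimits}

From now on $\T=\Tense(\Set^{\bA},\Set)$. The first corollary reduces the study
of Newton series to this category.

\begin{corollary}\label{Cor-B}
The correspondence $F\mapsto\bigl(B\mapsto F(-)(B)\bigr)$ is an isomorphism
$\Tense(\Set^{\bA},\Set^{\bB})\cong\T^{\bB}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{Prop-Split}, an object on either side is a functor $F$ for
which the maps $F(\Phi)(B)\to F(\Phi+\Psi)(B)$ are injective, with complements
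stable under morphisms in $\Phi$, $\Psi$ and $B$. A morphism on either side is
a natural transformation preserving these complements.
\end{proof}

\begin{corollary}\label{Cor-Colim}
$\T$ has all colimits, computed pointwise, and each functor
$F\mapsto\partial F(\Phi,\Psi)$ preserves them.
\end{corollary}

\begin{proof}
Let $F$ be the pointwise colimit of a diagram $(F_i)$ in $\T$. The isomorphisms
$\theta_{F_i}$ are natural in $i$, because the transition maps are tense. Their
colimit is an isomorphism
\[
F(\Phi)+\varinjlim\nolimits_i\partial F_i(\Phi,\Psi)\cong F(\Phi+\Psi),
\]
natural in $\Phi$ and $\Psi$ and canonical on the first summand. Thus $F$ is
tense, $\partial F=\varinjlim\partial F_i$, and the coprojections are tense.
Since the $\partial F_i$ jointly cover $\partial F$, the transformation out of
$F$ induced by a cocone in $\T$ is tense.
\end{proof}

\section{Partial difference operators}

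In this section we show that the iterated differences at $0$, as functors
$\T\to\Set$, preserve colimits and are representable.

\subsection{Partial and higher differences}

\begin{definition}
The \emph{partial difference} of a tense functor $F$ at an object $A$ of $\bA$
is
\[
\Delta_A[F](\Phi)=\partial F(\Phi,YA)=F(\Phi+YA)\setminus F(\Phi).
\]
On tense transformations, $\Delta_A$ acts by restriction.
\end{definition}

This is computed separately at each object of $\bB$, so by
Corollary~\ref{Cor-B} it is enough to study it on $\T$.

\begin{proposition}\label{Prop-Delta}
$\Delta_A$ is a colimit-preserving functor $\T\to\T$.
\end{proposition}

\begin{proof}
Adding $YA$ to each corner of \eqref{Eq-Square} gives a square of the same
kind. So if $F$ and $t$ are tense, so are $F(-+YA)=F+\Delta_A[F]$ and
$t(-+YA)=t+\Delta_A[t]$. Their summands are then tense, since in $\Set$ a
summand of an injection is an injection and a summand of a pullback square is
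a pullback square. Colimits are preserved by Corollary~\ref{Cor-Colim}.
\end{proof}

For a sequence $a=\langle A_1,\dots,A_n\rangle$ of objects of $\bA$, with
$n\geq0$, put
\[
\Delta_a=\Delta_{A_1}\cdots\Delta_{A_n},\qquad Qa=YA_1+\dots+YA_n .
\]
Each $YA_i$ is generated by one element, so it lies wholly in one part of any
decomposition $Qa=U+U'$. Hence the complemented subobjects of $Qa$ are its
subsums.

\begin{proposition}\label{Prop-New}
For $F$ in $\T$,
\[
\Delta_a[F](\Phi)=F(\Phi+Qa)\setminus\bigcup\nolimits_U F(\Phi+U),
\]
where $U$ ranges over the proper subsums of $Qa$.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. For $n>0$ put $c=\langle A_2,\dots,A_n\rangle$ and
$\Phi'=\Phi+YA_1$, and let $V$ range over the proper subsums of $Qc$. By
induction, $\Delta_a[F](\Phi)$ is
\[
\Bigl(F(\Phi'+Qc)\setminus\bigcup\nolimits_V F(\Phi'+V)\Bigr)\setminus
\Bigl(F(\Phi+Qc)\setminus\bigcup\nolimits_V F(\Phi+V)\Bigr).
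\]
As $F(\Phi+V)\subseteq F(\Phi'+V)$, what is removed from $F(\Phi+Qa)$ is the
union of $F(\Phi+Qc)$ and the $F(\Phi+YA_1+V)$. This is the stated union,
because a proper subsum of $Qa$ either lies in $Qc$ or has the form $YA_1+V$.
\end{proof}

\subsection{Monomials}

The \emph{monomial} $M_a\colon\Set^{\bA}\to\Set$ is given by
\[
M_a(\Phi)=\Set^{\bA}(Qa,\Phi)\cong\Phi A_1\times\dots\times\Phi A_n .
\]
It preserves limits, and every subset is complemented, so it belongs to $\T$.

\begin{proposition}\label{Prop-Rep}
The Yoneda bijection $\Nat(M_a,F)\cong F(Qa)$ restricts to a bijection
\[
\T(M_a,F)\cong\Delta_a[F](0),
\]
natural in $F\in\T$.
\end{proposition}

\begin{proof}
An element $x\in F(Qa)$ corresponds to the transformation
$\phi\mapsto F(\phi)(x)$. This is tense if and only if, for every
$\phi\colon Qa\to\Phi$ and every complemented $U\subseteq\Phi$,
\[
F(\phi)(x)\in F(U)\quad\Longrightarrow\quad\phi\text{ factors through }U .
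\]
Since $F$ is tense, the implication can be rewritten as
\[
x\in F(\phi^{-1}U)\quad\Longrightarrow\quad\phi^{-1}U=Qa .
\]
Each $\phi^{-1}U$ is a subsum of $Qa$, and every subsum occurs, with $\phi$ the
identity. So the condition says that $x$ comes from no proper subsum. By
Proposition~\ref{Prop-New}, this means $x\in\Delta_a[F](0)$. Naturality is
inherited from the Yoneda bijection.
\end{proof}

\section{Newton series}

\subsection{Soft analytic functors}

Let $a=\langle A_1,\dots,A_n\rangle$ and $c=\langle C_1,\dots,C_m\rangle$. By
the Yoneda lemma, a morphism $Qc\to Qa$ amounts to a function
$\sigma\colon m\to n$ together with morphisms $f_j\colon A_{\sigma j}\to C_j$.
Par\'e's category $\dA$ has the finite sequences as objects. Its morphisms
$a\to c$ are the morphisms $Qc\to Qa$ for which $\sigma$ is surjective. Thus
$Q$ is a functor $(\dA)^{op}\to\Set^{\bA}$.

\begin{definition}
The \emph{sum} of a profunctor $P\colon\dA\pto\bB$ is the functor
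$\widetilde P\colon\Set^{\bA}\to\Set^{\bB}$ given by
\[
\widetilde P(\Phi)(B)=\int^{c\in\dA}P(c;B)\times M_c(\Phi).
\]
A functor isomorphic to some $\widetilde P$ is \emph{soft analytic}.
\end{definition}

The category $\dA$ turns out to be the full subcategory of $\T$ on the
monomials.

\begin{proposition}\label{Prop-FF}
$a\mapsto M_a$ is a full and faithful functor $\dA\to\T$.
\end{proposition}

\begin{proof}
A transformation $M_a\to M_c$ is composition with a unique $h\colon Qc\to Qa$.
By Propositions~\ref{Prop-Rep} and~\ref{Prop-New} with $F=M_c$, it is tense if
and only if $h$ factors through no proper subsum of $Qa$, that is, if and only
if $\sigma$ is surjective.
\end{proof}

It follows that, for $F$ in $\T$, the sets $\Delta_a[F](0)\cong\T(M_a,F)$ form
a subfunctor of $a\mapsto F(Qa)\cong\Nat(M_a,F)$. This subfunctor is denoted
$\Delta_*[F](0)$, so that
\begin{equation}\label{Eq-Nerve}
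\Delta_*[F](0)\cong\T(M_{(-)},F)
\end{equation}
naturally in $F$. For a tense $F\colon\Set^{\bA}\to\Set^{\bB}$, the same
construction at each $B$ gives Par\'e's profunctor of iterated differences
$\Delta_*[F](0)\colon\dA\pto\bB$.

\subsection{The adjunction and convergence}

We can now prove the main theorem.

\begin{theorem}[Par\'e]\label{Thm-Newton}
Summation is a functor
\[
\widetilde{(\ )}\colon\Prof(\dA,\bB)\longrightarrow\Tense(\Set^{\bA},\Set^{\bB}),
\]
left adjoint to $\Delta_*[\ ](0)$. The unit $P\to\Delta_*[\widetilde P](0)$ is
an isomorphism for every $P$.
\end{theorem}

\begin{proof}
First let $\bB=\mathbf 1$. By Proposition~\ref{Prop-FF} and
Corollary~\ref{Cor-Colim}, $\widetilde P$ is the weighted colimit
$\int^cP(c)\cdot M_c$ in $\T$. So summation is a functor into $\T$, and
\eqref{Eq-Weighted} and \eqref{Eq-Nerve} give the adjunction
\[
\T(\widetilde P,F)\cong\Nat\bigl(P,\T(M_{(-)},F)\bigr)
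\cong\Nat\bigl(P,\Delta_*[F](0)\bigr).
\]
Its unit sends $p\in P(a)$ to the coprojection $M_a\to\widetilde P$ indexed by
$p$. It is therefore the composite of the canonical maps
\[
P(a)\longrightarrow\int^{c}P(c)\times\dA(a,c)
\longrightarrow\int^{c}P(c)\times\T(M_a,M_c)
\longrightarrow\T(M_a,\widetilde P).
\]
The first is bijective by \eqref{Eq-CoYoneda}, and the second by
Proposition~\ref{Prop-FF}. The third is bijective because
$\T(M_a,-)\cong\Delta_a[\ ](0)$ preserves colimits, being a composite of the
functors $\Delta_{A_i}$ and evaluation at $0$.

For general $\bB$, apply $(\ )^{\bB}$ to this adjunction and use
Corollary~\ref{Cor-B}. Both functors and the unit are computed separately at
each $B$.
\end{proof}

\begin{corollary}\label{Cor-Conv}
The induced comonad is idempotent, and the counit
$\epsilon_F\colon\widetilde{\Delta_*[F](0)}\to F$ is invertible if and only if
$F$ is soft analytic.
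\end{corollary}

\begin{proof}
The unit is invertible, so the comultiplication is too, and so is
$\epsilon_{\widetilde P}$ by a triangle identity. Conversely, the domain of
$\epsilon_F$ is soft analytic.
\end{proof}

This covers the analytic functors of \citet{FGHW08}, which are defined by the
same coend taken over the subcategory $!\bA$ of $\dA$ in which $\sigma$ is
bijective. Indeed, by the Yoneda lemma $\int^{c\in\,!\bA}P(c;B)\times M_c$ is
the sum of the profunctor
$(a;B)\mapsto\int^{c\in\,!\bA}P(c;B)\times\dA(a,c)$.

\section{The discrete Jacobian}\label{Sec-Jac}

For tense $F$, write $\partial_\Phi F=\partial F(\Phi,-)$. Following Par\'e,
the \emph{core} of any functor $K\colon\Set^{\bA}\to\Set^{\bB}$ is the
profunctor $\Cor(K)(A,B)=K(YA)(B)$. His \emph{Jacobian} of $F$ at $\Phi$, which
has the values $\Delta_A[F](\Phi)(B)$, is then
\[
\Delta[F](\Phi)=\Cor(\partial_\Phi F)\colon\bA\pto\bB .
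\]
By Proposition~\ref{Prop-Split} it is functorial in $\Phi$ and in tense
transformations of $F$. We examine how $\partial$ and $\Cor$ each behave under
composition.

\subsection{Exact chain rule}

Let $F\colon\Set^{\bA}\to\Set^{\bB}$ and $G\colon\Set^{\bB}\to\Set^{\bC}$ be
tense. It is immediate from the definition that $GF$ is tense, as are $Gt$ and
$uF$ for tense transformations $t$ and $u$ between tense functors. Naturality
in $F$ and $G$ will refer to tense transformations. We identify
$\partial_\Phi\id$ with $\id$, so that $\theta_{\id}=1$.

\begin{proposition}\label{Prop-Exact}
There is an isomorphism
\[
\kappa_{G,F}\colon\partial_{F\Phi}G\circ\partial_\Phi F\longrightarrow\partial_\Phi(GF),
\]
natural in $\Phi$, $F$ and $G$. It is associative, and it is the identity if
$F$ or $G$ is an identity functor.
\end{proposition}

\begin{proof}
Consider the isomorphism
\[
\theta_{GF}^{-1}\circ G\theta_F\circ\theta_G\colon\
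GF\Phi+\partial G\bigl(F\Phi,\partial F(\Phi,\Psi)\bigr)
\longrightarrow GF\Phi+\partial(GF)(\Phi,\Psi).
\]
It is the identity on $GF\Phi$, so it equals $1+\kappa_{G,F}$ for a unique
isomorphism $\kappa_{G,F}$. Its three factors are natural in $\Phi,\Psi,F,G$ by
Proposition~\ref{Prop-Split}, and they cancel if $F$ or $G$ is an identity.

Let $H$ be a third tense functor. Omitting base points, the definition of
$\kappa$ and the naturality of $\theta_H$ give
\begin{align*}
\theta_{HGF}\circ\bigl(1+\kappa_{H,GF}\circ(\partial H)\kappa_{G,F}\bigr)
 &=H\theta_{GF}\circ H(1+\kappa_{G,F})\circ\theta_H,\\
\theta_{HGF}\circ\bigl(1+\kappa_{HG,F}\circ\kappa_{H,G}(\partial F)\bigr)
 &=HG\theta_F\circ\theta_{HG}\circ\bigl(1+\kappa_{H,G}(\partial F)\bigr).
\end{align*}
Both right sides equal $HG\theta_F\circ H\theta_G\circ\theta_H$, which proves
associativity.
\end{proof}

\subsection{Lax chain rule}

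The laxity comes entirely from taking cores.

\begin{lemma}\label{Lem-Core}
For arbitrary functors $K\colon\Set^{\bA}\to\Set^{\bB}$ and
$L\colon\Set^{\bB}\to\Set^{\bC}$ there is a morphism
$\mu\colon\Cor(L)\otimes\Cor(K)\to\Cor(LK)$, natural in $K$ and $L$. It is
associative, and it is the unit isomorphism of $\otimes$ if $K$ or $L$ is an
identity functor.
\end{lemma}

\begin{proof}
Regard elements of the two cores as morphisms $x\colon YB\to K(YA)$ and
$z\colon YC\to L(YB)$, and put $\mu(z\otimes x)=Lx\circ z$. This respects the
relation defining the coend, since $L(x\circ Yg)\circ z'=Lx\circ(LYg\circ z')$
for $g\colon B\to B'$ and $z'\colon YC\to L(YB')$. It is natural in $A$, $C$
and $K$ because $L$ is a functor. It is natural in $L$ because
$\lambda\circ Lx=L'x\circ\lambda$ for $\lambda\colon L\to L'$. For a third
functor $N$, both ways of multiplying $w\otimes z\otimes x$ give
$NLx\circ Nz\circ w$. Finally $\Cor(\id)$ is the hom profunctor. If $K=\id$ and
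$x=Yf$, or if $L=\id$ and $z=Yg$, the formula for $\mu$ is the action of $f$ on
$z$, or of $g$ on $x$.
\end{proof}

\begin{theorem}[Par\'e]\label{Thm-Chain}
For tense $F$ and $G$ there is a morphism
\[
\gamma\colon\Delta[G](F\Phi)\otimes\Delta[F](\Phi)\longrightarrow\Delta[GF](\Phi),
\]
natural in $\Phi$, $F$ and $G$. It is associative, and it is normal: if $F$ or
$G$ is an identity functor, then $\gamma$ is the unit isomorphism of $\otimes$.
\end{theorem}

\begin{proof}
Put $\gamma=\Cor(\kappa_{G,F})\circ\mu$, with $K=\partial_\Phi F$ and
$L=\partial_{F\Phi}G$. Naturality and normality follow from those of the two
factors. By naturality of $\mu$,
\begin{align*}
\gamma\circ(1\otimes\gamma)
 &=\Cor\bigl(\kappa_{H,GF}\circ(\partial H)\kappa_{G,F}\bigr)\circ\mu\circ(1\otimes\mu),\\
\gamma\circ(\gamma\otimes1)
 &=\Cor\bigl(\kappa_{HG,F}\circ\kappa_{H,G}(\partial F)\bigr)\circ\mu\circ(\mu\otimes1),
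\end{align*}
and these agree because $\kappa$ and $\mu$ are associative.
\end{proof}

This is the same morphism as Par\'e's. He represents $x$ and $z$ by the maps
$t=\theta_F\circ(1+x)$ and $u=\theta_G\circ(1+z)$ and sends them to
$Gt\circ u$, which equals $\theta_{GF}\circ\bigl(1+\gamma(z\otimes x)\bigr)$.

\end{document}
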